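# Noise-Independent Single-Qubit Assessment of Quantum Annealing Hardware from Coupled Pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Quantum Annealing Single-qubit Assessment (QASA) protocol measures the effective temperature, bias, noise and transverse-field gain of every qubit by fitting a field sweep. It assumes that the noise takes only two values. This work shows that without some assumption on the noise, a sweep cannot in general separate temperature from noise. It then removes the assumption by switching on one coupler per pair of qubits. An exact identity among the pair's susceptibilities determines all four parameters, and each qubit's noise distribution, for arbitrary field noise. A randomized version estimates temperature at rate $N^{-1/2}$ from $N$ settings under correlated or drifting noise, up to an explicit term for departures from classical Gibbs statistics. In the weak-noise classical limit of QASA's own model, a seven-setting paired design needs 12.8 times fewer anneals than QASA for temperature and 11 times fewer for noise variance. For temperature it also beats every uncoupled design. All results are theoretical.

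## I. Introduction

Assessing a quantum annealer qubit by qubit shows where a device departs from its specification, and gives numbers that can be tracked across hardware generations. The central numbers are the effective temperature and the strength of the field noise. They are hard to tell apart, because both blur a qubit's response to its programmed field.

The QASA protocol of Nelson, Vuffray, Lokhov and Coffrin [1], built on the noisy Gibbs model of [2], separates them by a parametric fit. It collects $5\times10^6$ anneals at each of 81 fields and fits an inverse temperature $\beta$, a bias $b$, a two-valued noise of size $\eta$ and a transverse gain $\gamma$. Identifiability and accuracy are not proved there, and reducing the data requirement is left open.

Later work has not resolved this. The Q-RBPN protocol [3] reports a response slope without splitting it into thermal and noise parts. Morrell et al. [4] observed that sweep data are fitted by either mechanism alone, and separated the two by fitting dynamical simulations with Gaussian noise to a modified schedule. Autocorrelation methods [5], [6] see only noise slower than the sampling rate. The domain-wall method of [6] fits the ratio of Gaussian noise to temperature. Multi-qubit thermometry [7], [8] fits a single Gibbs distribution, and [8] finds a temperature offset that it tentatively attributes to noise. To the author's knowledge, no existing protocol provably recovers the effective temperature when the noise distribution is unknown.

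This work gives such a protocol. Several ingredients come from the statistics of discrete choice, where two coupled spins correspond to a choice among bundles of two goods [9]. Finding ratios of scales from the symmetry of cross-derivatives follows Allen and Rehbeck [10]. Cancelling an unknown offset between two observations that share it is the idea behind the conditional logit [11]. The new step is to obtain those two observations from response functions. This fixes the absolute temperature even if the noise changes at every anneal.

Section II introduces the model and the limits of a sweep. Section III develops the paired protocol, its guarantees and its data requirements. Section IV treats hardware imperfections, and Section V concludes.

## II. Single-Qubit and Two-Qubit Quantum Annealing

### A. An Effective Model with Unspecified Noise

Consider two qubits with controls $u=(u_1,u_2,u_3)=(h_1,h_2,J)$ and outcomes $\sigma_1,\sigma_2\in\{\pm1\}$. Given field offsets $\xi=(\xi_1,\xi_2)$, an anneal measures the state $e^{\mathcal H}/\operatorname{Tr}e^{\mathcal H}$ in the $z$-basis, where

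$$
\mathcal H=x_1Z_1+x_2Z_2+x_3Z_1Z_2+\Gamma_1X_1+\Gamma_2X_2, \tag{1}
$$

$$
x_i=\beta_i(h_i+\xi_i),\qquad \Gamma_i=\beta_i\gamma_ih_i,\qquad x_3=\beta_3(J+b_3).
$$

Here $X_i,Z_i$ are Pauli matrices. The constants $\beta_1,\beta_2,\beta_3>0$, $\gamma_i\ge0$ and $b_3$ are unknown. The joint law of $\xi$ is arbitrary but does not depend on $u$. When they exist, $b_i$ and $\eta_i$ denote the mean and standard deviation of $\xi_i$.

Taking $x_3=0$ and $\xi_i=b_i\pm\eta_i$ with equal probabilities gives the QASA model. Taking $\gamma_i=0$ gives the noisy Gibbs sampler of [2], which will be called the classical case.

Write $S_1=\sigma_1$, $S_2=\sigma_2$ and $S_3=\sigma_1\sigma_2$. The observable quantities are the noise-averaged means $M_j(u)=\mathbb E S_j$ and the susceptibilities $\chi_{jk}=\partial M_j/\partial u_k$.

### B. Limits of Fitting the Single-Qubit Model

An uncoupled qubit with $\gamma=0$ has mean $\tanh\beta(h+\xi)$ given $\xi$. Equivalently,

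$$
\sigma=\operatorname{sign}(h-T),\qquad T=\frac{L}{2\beta}-\xi, \tag{2}
$$

where $L$ is an independent standard logistic variable. It has variance $\pi^2/3$ and characteristic function $\pi k/\sinh\pi k$. A sweep measures the law of $T$. The next statement applies a known decomposition of the logistic law [12] and makes the observation of [4] exact in this model.

**Proposition 1.** *Let $\gamma=0$. For every $\beta$, every noise $\xi$ and every $\beta'>\beta$, there is a noise $\xi'$ such that $(\beta,\xi)$ and $(\beta',\xi')$ give the same outcome distribution at every $h$. If $\xi$ has finite variance, the biases agree and*

$$
\eta'^2=\eta^2+\frac{\pi^2}{12}\left(\beta^{-2}-\beta'^{-2}\right).
$$

*Proof.* Put $\alpha=\beta/\beta'$. Let $W$ be independent of $\xi$, with density $\sin(\pi\alpha)/[2\pi\alpha(\cosh z+\cos\pi\alpha)]$. Its characteristic function is $\sinh(\pi\alpha k)/(\alpha\sinh\pi k)$ [12]. Hence $L$ has the law of $\alpha L'+W$, with $L'$ an independent logistic variable, and $W$ has mean zero and variance $(1-\alpha^2)\pi^2/3$. Set $\xi'=\xi-W/(2\beta)$ in (2). ∎

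A transverse gain changes the curve little. Appendix A shows that the uncoupled mean $m$, given $\xi$, satisfies

$$
|m-\tanh\beta(h+\xi)|\le\tfrac12\gamma^2(1+\beta|\xi|)^2\quad\text{for all }h. \tag{3}
$$

### C. Illustration on a Typical Qubit

The medians reported in [1] are $\beta=10.54$, $\eta=0.0367$ and $\gamma=0.0176$. Neglecting $\gamma$, a qubit with $\beta'=12$ and $\eta'=0.055$ can produce exactly the same sweep.

The same ambiguity affects the difference found in [1] between horizontal qubits ($\beta=10.76$) and vertical ones ($\beta=10.37$). Additional noise of standard deviation $0.023$ on the vertical qubits would reproduce it, with no difference in temperature.

## III. Full-Chip Paired Assessment

Choose a matching in the hardware graph and turn off all other couplers. Every pair is then measured in the same anneal, so the number of settings does not grow with the chip. A complete Chimera cell splits into four horizontal–vertical pairs. Unmatched qubits need a further pass.

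### A. A Response Identity That Survives the Noise

**Lemma 2.** *Fix $\xi$, let $\Gamma_1=\Gamma_2=0$, and let $\mathcal Z=\operatorname{Tr}e^{\mathcal H}$. Write $C_{jk}=\operatorname{Cov}(S_j,S_k\mid\xi)$. For $\{j,k,l\}=\{1,2,3\}$,*

$$
C_{jk}=\frac{8\sinh2x_l}{\mathcal Z^2},\qquad C_{jj}+C_{kk}-C_{ll}=\frac{16\cosh2x_l}{\mathcal Z^2}. \tag{4}
$$

*In particular,*

$$
2C_{12}=\tanh(2x_3)\,(C_{11}+C_{22}-C_{33}). \tag{5}
$$

*Proof.* Take two independent samples $S,S'$ with the same $\xi$, so that $C_{jk}=\frac12\mathbb E[(S_j-S_j')(S_k-S_k')]$. Since $S_1S_2S_3=1$, distinct configurations agree in exactly one coordinate. The probability that they are distinct and $S_l=S_l'=\pm1$ is $2e^{\pm2x_l}/\mathcal Z^2$. On this event $(S_j-S_j')(S_k-S_k')=\pm4$, and off these two events the product vanishes. This gives the first formula. Similarly,

$$
C_{jj}=2\,\mathbb P(S_j\ne S_j')=8(\cosh2x_k+\cosh2x_l)/\mathcal Z^2,
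$$

which gives the second. ∎

Identity (5) is linear in the covariances, and its coefficients do not involve $\xi$. It therefore survives any average over the noise. The averaged covariances are measurable, because $\chi_{jk}=\beta_k\mathbb E C_{jk}$ in the classical case. The following result also covers nonzero transverse gains.

**Theorem 3.** *In model (1), for any $\gamma_1,\gamma_2$ and any joint law of $\xi$, the means $M_1,M_2,M_3$ on any nonempty open set of controls determine $\beta_1,\beta_2,\beta_3,b_3,\gamma_1,\gamma_2$ and the law of each $\xi_i$. Explicitly, for $i=1,2$,*

$$
r_i:=\frac{\beta_3}{\beta_i}=\frac{\chi_{i3}}{\chi_{3i}}\quad\text{at almost every point of the plane }h_i=0, \tag{6}
$$

*and at $h_1=h_2=0$, for every $J$,*

$$
\tanh\big(2\beta_3(J+b_3)\big)=\frac{2r_2\chi_{12}}{r_1\chi_{11}+r_2\chi_{22}-\chi_{33}}. \tag{7}
$$

*Proof.* **Analyticity.** For any complex matrix $V$, the Dyson series and Hölder's inequality give

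$$
\|e^{\mathcal H+V}-e^{\mathcal H}\|_1\le(e^{\|V\|}-1)\operatorname{Tr}e^{\mathcal H}.
$$

So for $\|V\|<\log\frac32$, the perturbed Gibbs means are holomorphic in $V$ and bounded by 3, uniformly in $\xi$. Thus derivatives commute with the noise average, and each $M_j$ is real-analytic on $\mathbb R^3$. It is determined everywhere by its values on an open set.

**Ratios.** Let $\Phi=\log\operatorname{Tr}e^{\mathcal H}$, so that $M_j=\mathbb E\,\partial_{x_j}\Phi$. Conjugation by $Z_i$ shows that $\Phi$ is even in $\Gamma_i$. The dependence of $\Gamma_i$ on $h_i$ therefore contributes nothing to a first derivative at $h_i=0$. On that plane,

$$
\chi_{i3}=\beta_3\,\mathbb E\,\partial_{x_i}\partial_{x_3}\Phi,\qquad \chi_{3i}=\beta_i\,\mathbb E\,\partial_{x_i}\partial_{x_3}\Phi .
$$

At $x_3=0$ the state factorizes. Letting $h_2\to\infty$ with $h_1=0$ then gives

$$
\chi_{31}\to\beta_1(1+\gamma_2^2)^{-1/2}\,\mathbb E\operatorname{sech}^2(\beta_1\xi_1)>0.
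$$

By analyticity, $\chi_{31}\neq0$ almost everywhere on the plane. The same holds for $\chi_{32}$, which proves (6).

**Scale.** At $h_1=h_2=0$, evenness shows that all susceptibilities equal their classical values. Averaging (5) and multiplying by $\beta_3$ gives (7), whose denominator is positive by (4). Two values of $J$ then determine $\beta_3$ and $b_3$, and (6) gives $\beta_1$ and $\beta_2$.

**Transverse gain.** At $x_3=0$, $M_i\to(1+\gamma_i^2)^{-1/2}$ as $h_i\to\infty$.

**Noise law.** At $h_1=0$, $Z_1$ commutes with $\mathcal H$. Tracing out qubit 2 gives

$$
M_1=\mathbb E\tanh\Big(\beta_1\xi_1+\tfrac12\log\frac{\cosh R_+}{\cosh R_-}\Big),\qquad R_\pm^2=(x_2\pm x_3)^2+\Gamma_2^2 .
$$

As $h_2\to\infty$ this tends to $\mathbb E\tanh(\beta_1\xi_1+x_3/\sqrt{1+\gamma_2^2})$. As a function of $J$, the limit determines the law of $L/2-\beta_1\xi_1$. The logistic characteristic function has no zeros, so the law of $\xi_1$ is determined. Qubit 2 is treated in the same way. ∎

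For example, if the three $\beta_j$ are equal and $b_3=0$, then at zero fields and any $J\neq0$,

$$
\beta=\frac1{2J}\operatorname{artanh}\frac{2\chi_{12}}{\chi_{11}+\chi_{22}-\chi_{33}} .
$$

From here on, $J$ is measured from the coupler's true zero. By (7), this is the point where $\chi_{12}$ changes sign.

With independent, identically distributed noise, (6) and (7) give consistent estimators for every $\gamma$. Central differences of order $2n$ and step $s$, using $N$ anneals, have bias $O(s^{2n})$ and sampling error $O(s^{-1}N^{-1/2})$. Choosing $s=N^{-1/(4n+2)}$ gives the $\beta_j$ with error $O_P(N^{-n/(2n+1)})$.

### B. Fitting the Temperatures under Drift

Integrating (5) over a cube avoids numerical differentiation, and randomizing the settings removes the need for stationary noise. Fix a cube $B$ of controls with centre $c$ and half-width $w$. Let its $J$-range be $[J_-,J_+]$, with $J_->0$. Assume that all $\beta_j$ lie in a known interval $[\beta_-,\beta_+]$ with $\beta_->0$.

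**Protocol.**

1. In cycle $t=1,\dots,N$, draw a direction $\kappa_t\in\{1,2,3\}$, a sign $\tau_t=\pm1$ and a point of $B$, uniformly and independently.
2. Replace coordinate $\kappa_t$ of the point by $c_{\kappa_t}+\tau_tw$, giving a setting $u_t$ with coupling $J_t$. Anneal and record $S_{t,1},S_{t,2},S_{t,3}$.
3. With $Y_t^{jk}=\frac3w\tau_t\mathbf 1\{\kappa_t=k\}S_{t,j}$, compute
$$
\hat D_{jk}=\frac1N\sum_tY_t^{jk},\qquad \hat F(\lambda)=\frac1N\sum_tY_t^{12}\coth(2\lambda J_t).
$$
4. Put $\hat p=\hat D_{12}/\hat D_{21}$, $\hat q=\hat D_{32}/\hat D_{23}$ and $\hat A=\hat p\hat D_{11}+\hat D_{22}-\hat q\hat D_{33}$.
5. Let $\hat\beta_3$ minimize $|\hat A-2\hat F(\lambda)|$ over $\lambda\in[\beta_-,\beta_+]$. Output $\hat\beta_2=\hat q\hat\beta_3$ and $\hat\beta_1=\hat\beta_2/\hat p$.

The noise $\xi_t$ may depend arbitrarily on all earlier settings, outcomes and noise values. Let $\mathcal F_t$ contain that history together with $\xi_t$. Two conditions are required:

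- The draw in cycle $t$ is independent of $\mathcal F_t$.
- Given $\mathcal F_t$ and the draw, the mean of each $S_{t,j}$ is within $\Delta$ of its classical value $m_j(u_t,\xi_t)$.

The classical case has $\Delta=0$. Section IV bounds $\Delta$ in other cases.

Let $\langle\cdot\rangle$ denote the average over $u\in B$ and over the realized $\xi_1,\dots,\xi_N$ of the $N$ cycles. With $C_{jk}$ the classical covariances, define

$$
g=\min\{\langle C_{12}\rangle,|\langle C_{23}\rangle|\},\qquad \Lambda=\coth(2\beta_-J_-),\qquad \mu=\min\Big\{1,\frac{2\beta_+J_+}{\sinh^2(2\beta_+J_+)}\Big\}.
$$

**Theorem 4.** *Let $0<\delta<1$ and*

$$
\varepsilon=\frac1w\Big(\Delta+3\sqrt{2\log(16/\delta)/N}\Big).
$$

*With probability at least $1-\delta$, if $\varepsilon\le\beta_-g/5$, then*

$$
\max_j\Big|\log\frac{\hat\beta_j}{\beta_j}\Big|\le\frac{(14+2\Lambda)\,\varepsilon}{\beta_-\,g^2\mu}. \tag{8}
$$

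*Proof.* Write $G_{jk}=\langle C_{jk}\rangle$, $D_{jk}=\beta_kG_{jk}$ and $F(\lambda)=\beta_2\langle C_{12}\coth2\lambda J\rangle$. Appendix B shows that, with probability at least $1-\delta$, the seven $\hat D_{jk}$ used in step 4 satisfy

$$
|\hat D_{jk}-D_{jk}|\le\varepsilon,\qquad\text{and}\qquad \sup_{\lambda\ge\beta_-}|\hat F(\lambda)-F(\lambda)|\le\Lambda\varepsilon. \tag{9}
$$

Put $\rho=\varepsilon/(\beta_-g)\le1/5$. Then $\hat D_{12},\hat D_{21},\hat D_{23},\hat D_{32}$ have relative errors at most $\rho$. Hence $\theta_1=\hat p\beta_1/\beta_2$ and $\theta_3=\hat q\beta_3/\beta_2$ lie between $(1-\rho)/(1+\rho)$ and its reciprocal. Both $|\theta_j-1|$ and $|\log\theta_j|$ are at most $2.5\rho$, and $\theta_j\le1.5$.

By (5),

$$
A:=\beta_2(G_{11}+G_{22}-G_{33})=2F(\beta_3).
$$

Since $0\le G_{jj}\le1$ and $g\le1$, we have $|\theta_j\hat D_{jj}/\beta_j-G_{jj}|\le1.5\rho+2.5\rho$ for $j=1,3$. Also $|\hat D_{22}/\beta_2-G_{22}|\le\rho$. Therefore $|\hat A-A|\le9\beta_2\rho$.

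It follows that $\hat A-2\hat F$ is uniformly within $\beta_2(9+2\Lambda)\rho$ of $A-2F$. The latter vanishes at $\beta_3$, so the minimizing property of $\hat\beta_3$ gives

$$
|F(\hat\beta_3)-F(\beta_3)|\le\beta_2(9+2\Lambda)\rho .
$$

On $B$ we have $C_{12}>0$. With $y=2\lambda J$,

$$
-\partial_{\log\lambda}\coth y=y/\sinh^2y\ge\mu,
$$

because $y/\sinh^2y$ is decreasing. So $|F(\hat\beta_3)-F(\beta_3)|\ge\beta_2g\mu\,|\log(\hat\beta_3/\beta_3)|$, and

$$
|\log(\hat\beta_3/\beta_3)|\le(9+2\Lambda)\rho/(g\mu).
$$

Passing to $\hat\beta_2$ and $\hat\beta_1$ adds at most $5\rho\le5\rho/(g\mu)$. ∎

The condition on $g$ is easy to meet. If the field offsets are bounded by $R$ and $h_1>R$ throughout $B$, then (4) bounds $g$ below by a positive constant, whatever the noise sequence. For $\Delta=0$ the error is then $O(N^{-1/2})$. No faster rate is possible on a bounded control range, even without noise, since each anneal carries bounded Fisher information.

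The constants in (8) are conservative. Also, $N$ counts independently drawn settings, and the bound gives no credit for repeated reads at one setting.

### C. Bias and Noise Strength

Once $\beta$ is known, a sweep gives the bias and the noise variance without any assumed noise shape. The device used here is Lewbel's special-regressor method [13].

Run $N$ uncoupled cycles with $h_t$ uniform on $[-H,H]$, under the two conditions of Section III-B. Suppose that $|\xi_t|\le R<H$, and let $b$ and $\eta^2$ be the mean and variance of the realized offsets. In model (1), inequality (3) allows $\Delta=\frac12\gamma^2(1+\beta R)^2$. Define

$$
\hat b=\frac HN\sum_t\sigma_t,\qquad \hat s=H^2-\frac{2H}N\sum_th_t\sigma_t,\qquad \hat\eta^2=\hat s-\hat b^2-\frac{\pi^2}{12\hat\beta^2}.
$$

**Proposition 5.** *Let $\varepsilon'=\Delta+\sqrt{2\log(4/\delta)/N}$ and $\omega=e^{-2\beta(H-R)}$. With probability at least $1-\delta$,*

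$$
|\hat b-b|\le H\varepsilon'+\frac\omega\beta,\qquad
\Big|\hat s-b^2-\eta^2-\frac{\pi^2}{12\beta^2}\Big|\le2H^2\varepsilon'+\Big(\frac{2H}\beta+\frac1{\beta^2}\Big)\omega .
$$

*Proof.* In the classical case (2), let $T_H$ be $T$ clipped to $[-H,H]$. Integrating over $h$ gives

$$
\mathbb E[H\sigma\mid T]=-T_H,\qquad \mathbb E[H^2-2Hh\sigma\mid T]=T_H^2.
$$

Averaged over the realized offsets, $T$ has mean $-b$ and second moment $b^2+\eta^2+\pi^2/(12\beta^2)$. Integrating $\mathbb P(|T|>z)\le2e^{-2\beta(z-R)}$ against $dz$ and $2z\,dz$ over $z>H$ bounds the two clipping errors. Finally, $|H\sigma|\le H$ and $|2Hh\sigma|\le2H^2$. The terms in $\varepsilon'$ follow from the definition of $\Delta$ and the Azuma–Hoeffding inequality. ∎

### D. Data Requirements in the QASA Model

Pairing also helps when QASA's noise assumption is correct. Take independent two-valued noises and $\gamma_i=b_3=0$. Use the unknown parameters

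$$
\ell_i=\log\beta_i,\qquad d_i=\beta_ib_i,\qquad v_i=(\beta_i\eta_i)^2,
$$

together with the unknown coupler gain. Fix $J$ and write $K=\beta_3J$. Spend a quarter of the $N$ anneals on each of the following groups, split equally between signs:

- **(a)** $u=(0,0,J)$.
- **(b)** Qubit 2 is pinned to $\pm1$ by a strong field, with $h_1=\mp K/\beta_1$ and coupling $J$.
- **(c)** The same as (b), with the qubits exchanged.
- **(d)** $u=\pm(y/\beta_1,y/\beta_2,0)$.

This makes seven settings. Groups (b) and (c) use the familiar calibration of a coupler by the shift it causes in a neighbour's response. As usual in local experimental design, the settings are tuned from a pilot run that takes a vanishing share of the budget.

**Theorem 6.** *Take $K=1.4$ and $y=0.8$. At $b_i=0$, in the limit of complete pinning and $v_i\to0$, the values of $N$ times the asymptotic variance are as follows.*

| Design | $\log\beta_i$ | $v_i$ | $d_i$ |
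|---|---|---|---|
| QASA's 81 fields at $\beta=10.54$ (Cramér–Rao bound) | 147 | 363 | 10.7 |
| Any uncoupled design on a bounded field range (Cramér–Rao bound) | $\ge31$ | – | – |
| Paired design (attained) | 11.5 | 32.9 | 4 |

*Proof.* The probabilities are analytic in $v_i$, so the limits can be evaluated at $v_i=0$. An uncoupled qubit has effective field

$$
\operatorname{artanh}M=x-v\tanh x+O(v^2),\qquad x=e^\ell h+d .
$$

From $n$ anneals, its empirical value has asymptotic variance $\cosh^2(x)/n$. The information per anneal for $(\ell,v,d)$ is thus $\operatorname{sech}^2(x)\,zz^{\mathsf T}$, with $z=(x,-\tanh x,1)^{\mathsf T}$.

**QASA.** The grid has step $0.2635$ in $x$ and extends to $\pm10.54$. The summands are analytic in $|\operatorname{Im}x|<\pi/2$ and decay at least as fast as $x^2e^{-2|x|}$. By Poisson summation, the grid sums agree with integrals over $\mathbb R$ far beyond the digits quoted. The information matrix is

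$$
\frac1{81\times0.2635}\begin{pmatrix}\pi^2/6&-1&0\\-1&2/3&0\\0&0&2\end{pmatrix}.
$$

The diagonal of its inverse is the first row of the table.

**Any uncoupled design.** In the direction $(1,\frac32,0)$, the information per anneal is $(x-\frac32\tanh x)^2\operatorname{sech}^2x$. Appendix C shows that this is below $0.177^2$ for every $x$. The variance bound for $\ell$ is therefore at least $1/(0.177^2N)>31/N$. This also covers adaptive designs, because conditional informations add.

**Paired design.** Let $\delta K$ and $\delta\ell_i$ be departures from the tuned values. All expansions below are to first order.

In group (a), given the noise,

$$
m_3=\frac{\tanh K+\tanh x_1\tanh x_2}{1+\tanh K\tanh x_1\tanh x_2}.
$$

Hence $\operatorname{artanh}M_3$ is insensitive to $d_i$ and $v_i$. It measures $\delta K$ with variance $4\cosh^2K/N$.

In group (b), qubit 1 has zero net field, so the term $v_1\tanh x$ drops out. Its two effective fields are $\pm(\delta K-K\delta\ell_1)+d_1$, each measured with variance $8/N$. Their half-sum and half-difference measure $d_1$ and $\delta K-K\delta\ell_1$, each with variance $4/N$. Group (c) does the same for qubit 2. Thus

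$$
N\operatorname{Var}\hat\ell_i=\frac{4(\cosh^2K+1)}{K^2}=11.48 .
$$

In group (d), the half-difference measures $y+y\,\delta\ell_i-v_i\tanh y$ with variance $4\cosh^2y/N$. It is independent of the other groups, so

$$
N\operatorname{Var}\hat v_i=\frac{y^2N\operatorname{Var}\hat\ell_i+4\cosh^2y}{\tanh^2y}=32.9 .
$$

These seven statistics have a triangular, invertible Jacobian in the seven parameters. By the inverse function theorem and the delta method, solving the exact moment equations attains the stated variances. ∎

At equal precision, the paired design uses 12.8 times fewer anneals than QASA for $\beta$, 11 times fewer for $\eta^2$ and 2.7 times fewer for $b$. For $\beta$, it uses at least 2.7 times fewer than any rearrangement of the sweep.

These are limiting values. The median qubit in [1] has $v\approx0.15$, where the constants will differ. No saving is claimed for $\gamma$, whose measurement requires counting rare events at saturation.

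## IV. Hardware Imperfection Impacts

Departures from classical Gibbs statistics enter Theorem 4 only through $\Delta$. The following contributions add.

- **Transverse fields** contribute at most $\max_B(\Gamma_1^2+\Gamma_2^2)$, by Appendix A.
- **Readout flips** with probabilities $f_1,f_2$ contribute at most $2(f_1+f_2)$.
- **An uncorrected coupler offset** contributes at most $\beta_3|b_3|$, since $|\partial_{x_3}m_j|=|C_{j3}|\le1$.
- **Independent zero-mean coupler noise** of variance $\nu^2$ contributes at most $\beta_3^2\nu^2/2$, since $|\partial_{x_3}^2m_j|=2|m_3C_{j3}|\le2|m_3|\sqrt{1-m_3^2}\le1$.

Some restriction on coupler noise is unavoidable. A classical Gibbs sample maximizes the log-weight of a configuration plus an independent Gumbel variable. For $0<\alpha<1$, a Gumbel variable has the law of $\alpha$ times another one plus an independent remainder [14]. The four remainders define a random function of the configuration, which is a constant plus a random combination of $S_1,S_2,S_3$. Arbitrary joint noise on all three controls can therefore hide a common rescaling of the $\beta_j$ by $1/\alpha$.

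The paired protocol also needs a hypothesis that QASA does not: model (1) must hold with the coupler on. The experiments in [2] support this at weak coupling. However, freeze-out can make the temperature depend on $J$, and [6] reports noise that depends on the coupler setting. Theorem 4 needs constancy only across the chosen cube, whereas Proposition 5 and Theorem 6 also compare with $J=0$.

The hypothesis can be tested. The inverse hyperbolic tangent of the right side of (7) must be affine in $J$, and no setting-independent field noise can violate this.

## V. Conclusion

A field sweep measures the combined thermal and noise broadening of a qubit, and QASA divides it between the two by assuming the shape of the noise. One coupler per pair makes that assumption unnecessary within the noisy Gibbs model. It identifies every QASA parameter for arbitrary field noise, gives finite-sample guarantees under drift, and reduces the data needed for temperature and noise variance by an order of magnitude in the weak-noise limit.

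The protocol has not been run on hardware. A natural first use is to decide whether the horizontal–vertical asymmetry in [1] and the temperature offset in [8] come from field noise.

## Appendix

### A. Transverse-Field Bounds

For one qubit, $m=x\psi(x^2+\Gamma^2)$, where

$$
\psi(z)=\frac{\tanh\sqrt z}{\sqrt z}=\sum_{n\ge0}\frac2{z+\pi^2(n+\frac12)^2}.
$$

This function is decreasing and convex, so $|m-\tanh x|\le\Gamma^2|x\psi'(x^2)|$. Since $|\psi'|\le|\psi'(0)|=1/3$,

$$
|x\psi'(x^2)|=\frac{\tanh|x|-|x|\operatorname{sech}^2x}{2x^2}\le\min\Big\{\frac{|x|}3,\frac1{2x^2}\Big\}\le\tfrac12\min\{1,x^{-2}\}.
$$

Combining this with $|\Gamma|\le\gamma(|x|+\beta|\xi|)$ proves (3).

For a pair, Jensen's inequality gives $(e^{\mathcal H})_{ss}\ge e^{\mathcal H_{ss}}$ for each configuration $s$. The Golden–Thompson inequality gives $\operatorname{Tr}e^{\mathcal H}\le\mathcal Z\cosh\Gamma_1\cosh\Gamma_2$, with $\mathcal Z$ the classical partition function. Each outcome probability is thus at least its classical value divided by $\cosh\Gamma_1\cosh\Gamma_2$. The total variation distance is at most

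$$
1-(\cosh\Gamma_1\cosh\Gamma_2)^{-1}\le(\Gamma_1^2+\Gamma_2^2)/2,
$$

and each mean moves by at most twice this amount.

### B. Proof of the Concentration Bounds (9)

Suppose first that $\Delta=0$. Then $\mathbb E[Y_t^{jk}\mid\mathcal F_t]$ is the difference between the averages of $m_j$ on two opposite faces, divided by $2w$. By the fundamental theorem of calculus, this equals the average over $B$ of $\partial_{u_k}m_j=\beta_kC_{jk}$. The same argument applies to $Y_t^{12}\coth2\lambda J_t$, because the weight does not depend on $h_2$. For general $\Delta$, these conditional means change by at most $\Delta/w$ and $\Lambda\Delta/w$ respectively.

Let $Q$ be the average over $t$ of $Y_t^{jk}-\mathbb E[Y_t^{jk}\mid\mathcal F_t]$. Since $|Y_t^{jk}|\le3/w$, Hoeffding's lemma applied conditionally gives, for $\theta>0$,

$$
\mathbb E\,e^{\theta|Q|}\le2\exp\big(9\theta^2/(2w^2N)\big). \tag{10}
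$$

So $|Q|>\frac3w\sqrt{2\log(16/\delta)/N}$ has probability at most $\delta/8$.

Let $Q(\lambda)$ be the corresponding centred average for $\hat F(\lambda)$. Then

$$
\sup_{\lambda\ge\beta_-}|Q(\lambda)|\le|Q(\infty)|+\int_{\beta_-}^\infty|Q'(\lambda)|\,d\lambda .
$$

On $B$, $|\partial_\lambda\coth2\lambda J|\le\phi(\lambda):=2J_-/\sinh^2(2\lambda J_-)$, and $\int_{\beta_-}^\infty\phi=\Lambda-1$. Both $Q(\infty)$ and $Q'(\lambda)/\phi(\lambda)$ satisfy (10). The right side above, divided by $\Lambda$, is a convex combination of their absolute values, so it satisfies (10) by Jensen's inequality. A union bound over the eight statistics proves (9).

### C. An Elementary Maximum

The odd function $f(x)=(x-\frac32\tanh x)\operatorname{sech}x$ vanishes at $0$ and at infinity. With $t=\tanh x$, its positive critical points solve

$$
\operatorname{artanh}t-3t+\frac1{2t}=0 .
$$

The left side is strictly convex on $(0,1)$. It changes sign in $(0.513,0.514)$ and in $(0.985,0.986)$, so it has exactly these two roots. At a root, $f=(\frac32t-\frac1{2t})\sqrt{1-t^2}$. On the first interval $|f|\le0.2052\times0.8584<0.177$, and on the second $|f|\le0.972\times0.1726<0.168$.
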